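\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Motion of individual zeros under the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60B20, 30C15, 46L54}
\keywords{Heat flow, zeros of polynomials, characteristic curves, Brown measure, spectrum, random matrices}

\begin{abstract}
Apply the heat operator to the characteristic polynomial of an $N\times N$ matrix $X+Z$, where $X$ is deterministic and $Z$ is an elliptic Gaussian matrix. Hall and Ho predicted that most of the zeros travel along the characteristic lines of a Hamilton--Jacobi equation. We prove that all of them do. For nondegenerate parameters, the error is at most $N^{-1/2}$ times logarithmic factors. With a smaller exponent, the result extends to the degenerate parameters, which include the flow from Ginibre eigenvalues to the semicircle law and the flow from GUE eigenvalues to the circular law.

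We combine this result with analytic continuation of the regularized log potential to show that, if $X$ converges strongly, the evolved zeros have no outliers from the spectrum of the limiting operator. The main step is a deterministic theorem, which also applies to other polynomials.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a criterion (Theorem \ref{main.thm}) under which \emph{every} zero of a polynomial evolving by the heat flow stays close to a prescribed straight line. We verify it for (1) polynomials whose zero distributions converge, at a logarithmic rate or faster, to a measure with Lipschitz Cauchy transform, (2) characteristic polynomials of matrices with independent entries, and (3) characteristic polynomials of deformed elliptic matrices. In the last case, we also locate the zeros in terms of the spectrum of an operator.

The problem has its origin in the PDE method for Brown measures of Driver--Hall--Kemp \cite{DHK} and Ho--Zhong \cite{HZ}. Let $g_\gamma$ be an elliptic element with $\tr[g_\gamma^*g_\gamma]=1$ and $\tr[g_\gamma^2]=\gamma$, freely independent of an element $x$. Zhong \cite{Zhong} showed that, as $\gamma$ varies, the Brown measure of $x+g_\gamma$ is pushed forward along straight lines. Hall and Ho \cite{HHheat} proposed that the heat flow on characteristic polynomials produces the same deformation. They made predictions at two levels. The first concerns the limiting distribution of the zeros. The second \cite[Section 1.3]{HHheat} concerns individual zeros and reads, in our notation,
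\begin{equation}
z_j(\gamma)\approx z_j(\gamma_0)+(\gamma-\gamma_0)\,m(z_j(\gamma_0)),\label{prediction}
\end{equation}
where $m$ is the Cauchy transform of the limiting zero distribution at $\gamma_0$. They expect (\ref{prediction}) to hold for most $j$ and for small $|\gamma-\gamma_0|$, and they point out that it is not a consequence of the first prediction.

Much is now known at the first level. Hall--Ho--Jalowy--Kabluchko \cite{HHJK} treated polynomials with independent coefficients, and Jalowy \cite{Jalowy} treated polynomials with independent zeros. Assiotis \cite{Assiotis} proved two families of cases of the random matrix conjecture, including the passage from Ginibre matrices to the semicircle law. A limit theorem for empirical measures, however, does not say which zero goes where, and it allows $o(N)$ zeros to go anywhere. The closest result we know at the second level is \cite[Theorem 1.3]{GAF}, which concerns the zeros of the plane Gaussian analytic function.

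Our starting point is a more recent paper of Hall and Ho \cite{HHspec}. They show that characteristic curves transport the \emph{absence of spectrum}, by continuing the regularized log potential analytically along characteristics whose lifetime is long enough. We use this idea in two ways. The lifetime inequality supplies the Lipschitz bounds that let us transport estimates for a polynomial along characteristics, down to the scale of the spacing between zeros. The analytic continuation identifies the characteristics that lie in the spectrum. The main new ingredient is Lemma \ref{crossing.lem}, which says that a single zero cannot travel quickly past its neighbors, however many collisions it undergoes.

The applications are as follows. For deformed elliptic matrices, we prove (\ref{prediction}) for all zeros and all $|\gamma_0|,|\gamma|<1$. When $m$ is computed from the free model with the same deformation, the error is $O(\sqrt{\log N/N}\,(\log\log N)^4)$. The zeros still follow characteristics when $|\gamma_0|$ or $|\gamma|$ equals 1 (Theorem \ref{matrix.thm}). For a strongly convergent normal deformation, the zero set converges in the Hausdorff metric to the spectrum of $x+g_\gamma$ (Theorem \ref{outlier.thm}). For matrices with independent entries, (\ref{prediction}) holds with error $N^{-1/2+o(1)}$ (Corollary \ref{iid.cor}).

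For general polynomials (Corollary \ref{wass.cor}), we need a logarithmic rate of convergence of the initial zeros, which \cite{HHheat} does not assume. We do not treat the multiplicative heat flow.

\section{A general result on the motion of zeros}

\subsection{Trajectories}

Let $q_0$ be a monic polynomial of degree $N\geq3$ and put
\begin{equation}
q_\gamma=\exp\left\{-\frac{\gamma}{2N}\frac{d^2}{dz^2}\right\}q_0,\quad\gamma\in\C.\label{flow}
\end{equation}
The discriminant of $q_\gamma$ is a polynomial in $\gamma$. It is not identically zero, since $\gamma^{-N/2}q_\gamma(\sqrt\gamma z)$ tends to a rescaled Hermite polynomial as $\gamma\to\infty$.

Along a closed line segment $\Gamma$ of positive length, the zeros of $q_\gamma$ can be listed as continuous functions $z_1(\gamma),\dots,z_N(\gamma)$, which we call \textbf{trajectories}. If zeros collide, there are several such lists, and our results hold for all of them. By Puiseux's theorem, the trajectories are absolutely continuous. Except at finitely many points, they are distinct, and differentiating $q_\gamma(z_j(\gamma))=0$ gives
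\begin{equation}
\frac{dz_j}{d\gamma}=\frac1N\sum_{k\neq j}\frac1{z_j-z_k}.\label{ode}
\end{equation}
Throughout, $C$ denotes a positive constant that may change from line to line.

\begin{theorem}\label{speed.thm}
There is an absolute constant $C$ such that every trajectory satisfies
\[
|z_j(\gamma)-z_j(\gamma')|\leq C|\gamma-\gamma'|^{1/2}\log^2N,\quad\gamma,\gamma'\in\Gamma.
\]
\end{theorem}

A theorem of Walsh \cite{Walsh} places each zero of $q_\gamma$ within $2|\gamma-\gamma'|^{1/2}$ of \emph{some} zero of $q_{\gamma'}$. Applied to a single trajectory, that result loses a factor of $N$, because the disks in question can form a chain. We prove Theorem \ref{speed.thm} in Section \ref{main.sec}.

\subsection{The log potential and its characteristics}

Let $\mu$ be a compactly supported probability measure on $\C$, with log potential and Cauchy transform
\[
U(\lambda)=\int\log|\lambda-w|^2\,d\mu(w),\qquad G=\frac{\partial U}{\partial\lambda}.
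\]
As in \cite{HHheat}, we assume $G$ is Lipschitz. After a dilation, we may assume
\begin{equation}
|G(\lambda)-G(\lambda')|\leq|\lambda-\lambda'|.\label{lip}
\end{equation}
Then $\mu$ has density at most $1/\pi$, so that $|G|\leq2$. We also have
\begin{equation}
|U(\lambda+\omega)-U(\lambda)-2\Re(G(\lambda)\omega)|\leq|\omega|^2.\label{taylor}
\end{equation}

The \textbf{characteristic} through $\lambda$ is the line $\gamma\mapsto\Phi_\gamma(\lambda)=\lambda+\gamma G(\lambda)$. If $\delta=1-|\gamma|$ is positive, $\Phi_\gamma$ is a $2$-Lipschitz bijection of $\C$ with a $\delta^{-1}$-Lipschitz inverse. We then define
\[
U_\gamma(\Phi_\gamma(\lambda))=U(\lambda)+\Re(\gamma G(\lambda)^2),\qquad G_\gamma(\Phi_\gamma(\lambda))=G(\lambda).
\]
By (\ref{lip}) and (\ref{taylor}), an increment of $U_\gamma$ equals $2\Re(G(\lambda)\Delta z)+O(|\Delta\lambda|^2)$, where $z=\Phi_\gamma(\lambda)$. Thus $\partial U_\gamma/\partial z=G_\gamma$, and this function is $\delta^{-1}$-Lipschitz. Since $dG\wedge d\Phi_\gamma=dG\wedge d\lambda$, it is the Cauchy transform of $(\Phi_\gamma)_*\mu$.

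We say that a polynomial $q$ of degree $N$ \textbf{has potential $U$ at scale $r$} if
\[
\left|\max_{|w-z|\leq r}\left(\frac1N\log|q(w)|^2-U(w)\right)\right|\leq r^2\quad\text{for all }z\in\C.
\]
This property persists when $r$ is increased.

\subsection{The main result}\label{main.sec}

\begin{theorem}\label{main.thm}
Assume (\ref{lip}), and suppose $q_0$ has potential $U$ at scale $r$, where $K:=Nr^2\geq\log N$. Let $\Gamma$ be a segment in the closed unit disk. Then there are points $\lambda_1,\dots,\lambda_N$ such that, for all $j$ and all $\gamma\in\Gamma$,
\[
|z_j(\gamma)-\Phi_\gamma(\lambda_j)|\leq
\begin{cases}
Cr\log^4(2+K)&\text{if $\Gamma$ lies in the open disk,}\\
Cr^{1/3}\log^4N&\text{in general.}
\end{cases}
\]
The constant $C$ depends only on $\Gamma$.
\end{theorem}

If $\gamma_0\in\Gamma$ and $|\gamma_0|<1$, we may take $\lambda_j=\Phi_{\gamma_0}^{-1}(z_j(\gamma_0))$, at the cost of a factor $1+2/(1-|\gamma_0|)$. Then $\Phi_\gamma(\lambda_j)$ is exactly the right-hand side of (\ref{prediction}), with $m=G_{\gamma_0}$.

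We need three lemmas, whose proofs follow those of the theorems. The first is a contour estimate of the kind used for weighted spaces of holomorphic functions by Sj\"ostrand \cite{Sjostrand}. Put
\[
F_\gamma(z)=|q_\gamma(z)|e^{-NU_\gamma(z)/2}.
\]

\begin{lemma}\label{transport.lem}
Assume (\ref{lip}). If $\delta=1-|\gamma|>0$ and $z=\Phi_\gamma(\lambda)$, then
\begin{align}
F_\gamma(z)&\leq\int_{\mathbb R}F_0\big(\lambda+\xi\sqrt{-\gamma/N}\big)\,e^{-\delta\xi^2/2}\frac{d\xi}{\sqrt{2\pi}},\label{forward}\\
F_0(\lambda)&\leq\int_{\mathbb R}F_\gamma\big(z+\xi\sqrt{\gamma/N}\big)\,e^{-\xi^2/4}\frac{d\xi}{\sqrt{2\pi}}.\label{backward}
\end{align}
\end{lemma}

\begin{lemma}\label{local.lem}
Under the hypotheses of Theorem \ref{main.thm}, let $R=6r$ and suppose $\delta=1-|\gamma|\geq1/N$. For every $z_*\in\C$, at most $CNR^2/\delta$ zeros of $q_\gamma$ lie within $3R$ of $z_*$, and
\[
\Bigg|\frac1N\sum_{|z_k-z_*|\geq3R}\frac1{z-z_k}-G_\gamma(z_*)\Bigg|\leq\frac{CR}\delta\quad\text{for }|z-z_*|\leq2R.
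\]
Here $C$ is absolute.
\end{lemma}

\begin{lemma}\label{crossing.lem}
Let $A,R>0$ and $|\theta|=1$. Let $w_1,\dots,w_N:[0,T]\to\C$ be absolutely continuous, and distinct at almost every time. Suppose that at each time, at most $NAR$ of these points lie in $\{|w|<3R\}$. Suppose also that, at almost every time,
\[
\Bigg|\dot w_j-\frac\theta N\sum_{k\neq j,\ |w_k|<3R}\frac1{w_j-w_k}\Bigg|\leq A\quad\text{whenever }|w_j|\leq2R.
\]
If $w_1(0)=0$ and $|w_1(T)|=2R$, then, with an absolute constant $C$,
\[
T\geq\frac{R}{CA\log^4(2+NAR)}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{speed.thm}]
Put $2R=|z_j(\gamma)-z_j(\gamma')|$, which we may assume is positive. Parametrize the segment from $\gamma'$ to $\gamma$ by arc length. By (\ref{ode}), Lemma \ref{crossing.lem} applies to $w_k=z_k-z_j(\gamma')$ with $A=1/R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Parametrize $\Gamma$ by arc length as $\gamma(s)$, $0\leq s\leq\ell$, and put $\delta(s)=1-|\gamma(s)|$. Consider an interval $J$ on which $\delta(s)\geq\delta_*\geq1/N$. On $J$, define
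\[
\lambda_j(s)=\Phi_{\gamma(s)}^{-1}(z_j(\gamma(s))),\qquad\Lambda=\log^4(2+K/\delta_*).
\]

Fix $j$ and $s_0\in J$, and let $z_*(s)=\Phi_{\gamma(s)}(\lambda_j(s_0))$. Then $\dot z_*=\dot\gamma\,G_{\gamma(s)}(z_*)$. As long as $0\leq s-s_0\leq\delta(s_0)/2$, equation (\ref{ode}) and Lemma \ref{local.lem} show that the points $w_k=z_k-z_*$ satisfy the hypotheses of Lemma \ref{crossing.lem}, with $R=6r$ and $A=CR/\delta(s_0)$. Since $w_j(s_0)=0$, we get $|w_j(s)|\leq2R$ for a time $\delta(s_0)/(C\Lambda)$. Applying $\Phi_{\gamma(s)}^{-1}$ gives
\[
|\lambda_j(s)-\lambda_j(s_0)|\leq\frac{Cr}{\delta(s_0)}\quad\text{for }s\in J,\ 0\leq s-s_0\leq\frac{\delta(s_0)}{C\Lambda}.
\]
We cover $J$ by consecutive steps of this form, the last of which may be shorter. Summing, we obtain
\begin{equation}
\max_{s,s'\in J}|\lambda_j(s)-\lambda_j(s')|\leq Cr\left(\frac1{\delta_*}+\Lambda\int_J\frac{ds}{\delta(s)^2}\right).\label{osc}
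\end{equation}

We take $\lambda_j=\lambda_j(\ell/2)$ and recall that $\Phi_\gamma$ is $2$-Lipschitz. Bounded values of $N$ are covered by Theorem \ref{speed.thm} and the bound $|G|\leq2$, so we assume $N$ is large. If $\Gamma$ lies in the open disk, (\ref{osc}) with $J=[0,\ell]$ proves the claim.

In general, Theorem \ref{speed.thm} also lets us assume that $r$ is small. Take $J=[h,\ell-h]$ with $h=r^{2/3}\geq N^{-1/3}$. Since $1-|\gamma(s)|^2\geq s(\ell-s)$, we may use $\delta_*=\ell h/4$, and the right-hand side of (\ref{osc}) is at most $Crh^{-1}\log^4N$. On each of the two remaining intervals, the zero moves by at most $C\sqrt h\log^2N$ and the characteristic by at most $2h$. All these terms are at most $Cr^{1/3}\log^4N$.
\end{proof}

It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{transport.lem}]
Let $\xi$ be a standard real Gaussian and $\omega=\xi\sqrt{-\gamma/N}$. Then $q_\gamma(z)=\E\,q_0(z+\omega)$. Shifting the contour gives, for any $k\in\C$,
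\begin{equation}
q_\gamma(\lambda+\gamma k)=e^{N\gamma k^2/2}\,\E\big[q_0(\lambda+\omega)e^{-Nk\omega}\big].\label{shift}
\end{equation}
Taking $k=G(\lambda)$ and using (\ref{taylor}), we obtain (\ref{forward}).

For (\ref{backward}), observe that a difference quotient of $\gamma G_\gamma$ has the form $a/(1+a)$, where $a$ is a difference quotient of $\gamma G$. Since $|a|<1$, the real part of $a/(1+a)$ is at most $1/2$. Now let $\omega=\xi\sqrt{\gamma/N}$. Integrating from $z$ to $z+\omega$ gives
\[
U_\gamma(z+\omega)-U_\gamma(z)-2\Re(G_\gamma(z)\omega)\leq\frac{\xi^2}{2N}.
\]
We use this bound in (\ref{shift}), with $q_0$ and $q_\gamma$ exchanged and $(\lambda,\gamma)$ replaced by $(z,-\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{local.lem}]
By (\ref{forward}), we have $F_\gamma\leq\delta^{-1/2}e^{K/2}\leq e^K$ everywhere. By hypothesis, there is a point $\lambda$ within $r$ of $\Phi_\gamma^{-1}(z_*)$ with $F_0(\lambda)\geq e^{-K/2}$. The range $|\xi|>4\sqrt K$ contributes at most $\sqrt2e^{-3K}\leq\frac12e^{-K/2}$ to (\ref{backward}). Hence $F_\gamma(z')\geq e^{-2K}$ at some point $z'$ within $4r$ of $\Phi_\gamma(\lambda)$, and thus within $R$ of $z_*$.

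Consider the subharmonic function
\[
v(z)=\frac1N\log|q_\gamma(z)|^2-U_\gamma(z_*)-2\Re(G_\gamma(z_*)(z-z_*)).
\]
Since $G_\gamma$ is $\delta^{-1}$-Lipschitz, we have $v\leq CR^2/\delta$ for $|z-z_*|\leq6R$, and $v(z')\geq-CR^2/\delta$. The sub-mean inequality on the disk of radius $5R$ about $z'$ gives
\[
\int_{|z-z_*|\leq4R}|v|\,d^2z\leq CR^4/\delta.
\]
The empirical zero measure is $\Delta v/(4\pi)$. Pairing it with a cutoff function proves the first assertion.

Fix a smooth radial probability density supported in the unit disk, and let $\psi_R$ be its dilate to radius $R$. The kernel $k=\psi_R*(1/z)$ equals $1/z$ for $|z|\geq R$ and is bounded by $C/R$. For $|z-z_*|\leq2R$,
\[
\frac1N\sum_lk(z-z_l)-G_\gamma(z_*)=\Big(\frac{\partial\psi_R}{\partial z}*v\Big)(z)=O(R/\delta).
\]
The zeros within $3R$ of $z_*$ contribute $O(R/\delta)$ to the left-hand side. For the others, $k(z-z_l)=1/(z-z_l)$.
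\end{proof}

\begin{proof}[Proof of Lemma \ref{crossing.lem}]
We show that a fast crossing would force $w_1$ through an annulus whose total mass is less than that of one point.

Measure length in units of $R$ and time in units of $R/A$. The factor $1/N$ in the equation becomes $\beta=1/(NAR)$, and the error bound becomes 1. Let $\nu_s$ give mass $\beta$ to each point $w_k(s)$ in $\{|w|<3\}$, so that its total mass is at most 1. Put $n=\lceil\log_2(7/\beta)\rceil$. We assume that $Tn^4$ is smaller than a suitable absolute constant and derive a contradiction.

For a closed interval $I\subset[1,2]$, let $\mathcal A(I)=\{w:|w|\in I\}$. Let $J(I)$ be the closed interval between the first times at which $|w_1|$ reaches the two endpoints of $I$. Define
\[
m(I)=\sup_{s\in J(I)}\nu_s(\mathcal A(I)),\qquad Q(I)=\frac{m(I)+|J(I)|/T}{|I|}.
\]
We construct intervals $I_0=[1,2]\supset I_1\supset\dots\supset I_n$ with
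\begin{equation}
Q(I_k)\leq\left(1-\frac1{2n}\right)^{-k}\left(2+\frac kn\right)\leq6.\label{induction}
\end{equation}
This holds for $k=0$. Given $I_k=[a,a+\ell_k]$, put $e_k=\ell_k/(12n)$. The next interval will be one of
\[
I^-=[a+2e_k,\,a+\ell_k/2-e_k],\qquad I^+=[a+\ell_k/2+e_k,\,a+\ell_k-2e_k].
\]
Both have length $\ell_{k+1}=\frac12\ell_k(1-\frac1{2n})\geq\ell_k/4$.

Choose smooth radial functions $0\leq\varphi^\pm\leq1$ that equal 1 on $\mathcal A(I^\pm)$ and vanish at distance $e_k$ or more from it. We can arrange that their first derivatives are bounded by $C/e_k$ and their second derivatives by $C/e_k^2$. Note that $\varphi^++\varphi^-\leq1_{\mathcal A(I_k)}$. For $\varphi=\varphi^\pm$ and almost every $s\in J(I_k)$, we estimate
\begin{equation}
\frac d{ds}\int\varphi\,d\nu_s=2\beta\Re\sum_j\partial\varphi(w_j)\,\dot w_j.\label{flux}
\end{equation}

First consider interactions between points of $\mathcal A(I_k)$. We symmetrize, as in the weak formulation of vortex dynamics \cite{Schochet}. Their contribution is
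\[
\beta^2\Re\Bigg(\theta\sum_{\substack{j\neq l\\w_j,w_l\in\mathcal A(I_k)}}\frac{\partial\varphi(w_j)-\partial\varphi(w_l)}{w_j-w_l}\Bigg),
\]
which has absolute value at most $Cm(I_k)^2/e_k^2\leq Cn^2$.

Next, for $0\leq i\leq k$, a point outside $\mathcal A(I_i)$ has distance at least $e_i$ from the support of $\varphi$. For $i\geq1$, the points of $\mathcal A(I_{i-1})\setminus\mathcal A(I_i)$ have mass at most $6\ell_{i-1}$, because $J(I_k)\subset J(I_{i-1})$. They therefore induce a velocity of at most $6\ell_{i-1}/e_i\leq Cn$ on that support. The same bound holds for the part of $\nu_s$ outside $\mathcal A(I_0)$. Including the error term in the equation, these velocities add up to at most $Cn^2$. Their contribution to (\ref{flux}) is at most $Cn^2m(I_k)/e_k\leq Cn^3$.

Thus (\ref{flux}) is $O(n^3)$ on $J(I_k)$, an interval of length at most $6T\ell_k$. Comparing both integrals $\int\varphi^\pm d\nu_s$ with their values at the start of $J(I_k)$, we find that
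\[
m(I^+)+m(I^-)\leq m(I_k)+CTn^3\ell_k\leq m(I_k)+\ell_k/n.
\]
Also, $|J(I^+)|+|J(I^-)|\leq|J(I_k)|$. One of the two choices therefore gives
\[
Q(I_{k+1})\leq\left(1-\frac1{2n}\right)^{-1}\left(Q(I_k)+\frac1n\right),
\]
which proves (\ref{induction}).

Finally, $m(I_n)\leq6\cdot2^{-n}<\beta$. But $w_1$ visits $\mathcal A(I_n)$ during $J(I_n)$, so $m(I_n)\geq\beta$. This is the desired contradiction.
\end{proof}

\section{Applications}

\subsection{General polynomials and matrices with independent entries}

Let $u=\frac1N\log|q_0|^2$, and let $\psi_\rho$ be the mollifier used in the proof of Lemma \ref{local.lem}. If
\begin{equation}
|\psi_\rho*(u-U)|\leq b\quad\text{on }\C,\label{smooth}
\end{equation}
then $q_0$ has potential $U$ at scale $\sqrt{\rho^2+b}$. Indeed, $u\leq\psi_\rho*u\leq U+\rho^2+b$ by (\ref{taylor}), while the maximum of $u-U$ on a disk is at least any of its averages there.

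\begin{corollary}\label{wass.cor}
Assume (\ref{lip}). Consider monic polynomials $q_0$ of degrees $N\to\infty$ whose empirical zero measures are at $1$-Wasserstein distance $W_N=o(\log^{-12}N)$ from $\mu$. Then for $|\gamma_1|<1$,
\[
\max_j\max_{\gamma\in[0,\gamma_1]}|z_j(\gamma)-z_j(0)-\gamma G(z_j(0))|\to0.
\]
\end{corollary}

\begin{proof}
The function $\psi_\rho*\log|\cdot|^2$ is $C/\rho$-Lipschitz, so (\ref{smooth}) holds with $b=CW_N/\rho$. Take $\rho=W_N^{1/3}$ and apply Theorem \ref{main.thm} with $r=CW_N^{1/3}+\sqrt{\log N/N}$.
\end{proof}

For the uniform measure on the unit disk, $G(\lambda)$ equals $\bar\lambda$ inside the disk and $1/\lambda$ outside, and (\ref{lip}) holds.

\begin{corollary}\label{iid.cor}
Let $q_0$ be the characteristic polynomial of an $N\times N$ matrix whose entries are independent copies of $\chi/\sqrt N$. Assume $\chi$ has mean 0, variance 1, finite moments of all orders, and a bounded density on $\C$. Fix $\alpha,D>0$. For large $N$, with probability at least $1-N^{-D}$,
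\[
\max_j\max_{\gamma\in[0,\gamma_1]}|z_j(\gamma)-z_j(0)-\gamma G(z_j(0))|\leq
\begin{cases}N^{-1/2+\alpha}&\text{if }|\gamma_1|<1,\\N^{-1/6+\alpha}&\text{if }|\gamma_1|=1.\end{cases}
\]
\end{corollary}

\begin{proof}
We use the local circular law, which goes back to \cite{BYY}, in the form that includes the edge \cite{AEK}. For any $\alpha',D'>0$ and large $N$, it gives
\[
\mathbb P\Bigg(\bigg|\sum_jf\Big(\frac{z_j(0)-z}\rho\Big)-\frac N\pi\int_{|w|\leq1}f\Big(\frac{w-z}\rho\Big)d^2w\bigg|>N^{\alpha'}\Bigg)\leq N^{-D'},
\]
uniformly for $z$ in a bounded set, $N^{-1/2}\leq\rho\leq1$, and $f$ in a bounded subset of $C_c^\infty(\C)$. The eigenvalues are also bounded, outside an event of probability $N^{-D'}$.

Put $L_\rho=\psi_\rho*\log|\cdot|^2$. Then $L_\rho-L_{2\rho}=f(\cdot/\rho)$ for one fixed $f\in C_c^\infty$. Apply the local law to these differences at dyadic scales, and to $L_1$ times a large cutoff. We obtain the bound in (\ref{smooth}), with $\rho\asymp N^{-1/2}$ and $b=N^{-1+2\alpha'}$, on a grid of mesh $N^{-2}$ in a large disk. Up to a factor of 2, it extends to that disk because $L_\rho$ is $C/\rho$-Lipschitz. It extends to the exterior by the maximum principle. Now apply Theorem \ref{main.thm}, with $\alpha'$ small.
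\end{proof}

\subsection{Deformed elliptic matrices}

Fix $|\gamma_0|\leq1$. Let $Y$ be a GUE matrix with $\E\tr Y^2=1$, where $\tr$ is the normalized trace. Let $B_s$ be an independent matrix Brownian motion whose entries are independent complex Brownian motions with variance $s/N$. The \textbf{elliptic matrix} with parameter $\gamma_0$ is
\[
Z=\sqrt{\gamma_0}\,Y+B_{1-|\gamma_0|}.
\]
For a deterministic $N\times N$ matrix $X$, put
\begin{equation}
q_\gamma(z)=\exp\left\{-\frac{\gamma-\gamma_0}{2N}\frac{d^2}{dz^2}\right\}\det(z-X-Z).\label{model}
\end{equation}
These polynomials satisfy (\ref{flow}). They are the polynomials of \cite[Conjecture 2.3]{HHheat}, with $s=1$ and $\tau=1-\gamma$. Other variances reduce to this one by a dilation, and an independent random $X$ is handled by conditioning.

Let $c=g_0$ be a circular element. Regard $X$ as an element of $(M_N(\C),\tr)$, free from $c$. We write $U^N$, $G^N$, and $\Phi^N_\gamma$ for the objects attached to the Brown measure of $X+c$.

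\begin{theorem}\label{matrix.thm}
Fix $|\gamma_0|\leq1$, a segment $\Gamma$ in the closed unit disk, and $D>0$. There is a constant $C$ such that the following holds whenever $N\geq C$ and $\|X\|\leq N$. With probability at least $1-N^{-D}$, there are points $\lambda_1,\dots,\lambda_N$ such that the trajectories of (\ref{model}) satisfy
\[
\max_j\max_{\gamma\in\Gamma}|z_j(\gamma)-\Phi^N_\gamma(\lambda_j)|\leq N^{-1/12}\log^5N.
\]
If $|\gamma_0|<1$ and $\Gamma$ lies in the open disk, the bound improves to
\[
C\sqrt{\frac{\log N}N}\,(\log\log N)^4.
\]
\end{theorem}

Now suppose $X=X^N$ converges in $*$-distribution to an element $x$ of a tracial von Neumann algebra. We take $x$ to be free from $g_\gamma$, and we attach $U$, $G$, and $\Phi_\gamma$ to the Brown measure $\mathrm{Br}_{x+c}$. By \cite{Zhong}, we have $(\Phi_\gamma)_*\mathrm{Br}_{x+c}=\mathrm{Br}_{x+g_\gamma}$.

\begin{corollary}\label{limit.cor}
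Almost surely, the points $\lambda_j$ can be chosen so that
\[
\max_j\max_{\gamma\in\Gamma}|z_j(\gamma)-\Phi_\gamma(\lambda_j)|\to0.
\]
In particular, if $\gamma_0\in\Gamma$ and $|\gamma_0|<1$, then (\ref{prediction}) holds uniformly in $j$ and $\gamma\in\Gamma$, where $m$ is the Cauchy transform of $\mathrm{Br}_{x+g_{\gamma_0}}$.
\end{corollary}

We say that $X^N$ converges \textbf{strongly} if, in addition, the norm of each polynomial in $X^N$ and its adjoint converges to the corresponding norm for $x$.

\begin{theorem}\label{outlier.thm}
Suppose $X^N$ converges strongly to $x$, and let $|\gamma_0|,|\gamma|\leq1$. Almost surely, every neighborhood of the spectrum $\sigma(x+g_\gamma)$ contains all the zeros of $q_\gamma$ for large $N$.

If also $\sigma(x+c)=\operatorname{supp}\mathrm{Br}_{x+c}$, the zero set converges almost surely to $\sigma(x+g_\gamma)$ in the Hausdorff metric.
\end{theorem}

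The last hypothesis holds whenever $x$ is normal, by \cite[Corollary 4.8]{HHspec}.

\begin{example}
Take $X=0$ and $\Gamma=[0,1]$. If $\gamma_0=0$, each Ginibre eigenvalue $z$ travels to $2\Re z+o(1)$. If $\gamma_0=1$, each GUE eigenvalue $a$ travels, up to $o(1)$, along a straight line to a point of the unit disk with real part $a/2$. In that case, the largest modulus of a zero of $q_0$ tends to 1.
\end{example}

These results are proved in the next section.

\section{Deformed elliptic case}

\subsection{The free model}

For an element $a$ of a tracial von Neumann algebra, let
\[
S_a(\lambda,\varepsilon)=\tr\log(|a-\lambda|^2+\varepsilon),\quad\varepsilon>0.
\]
Let $x$ be arbitrary, and put $p=p(\lambda,\varepsilon_0)=\tr[(|x-\lambda|^2+\varepsilon_0)^{-1}]$. For the PDE that describes the addition of a circular element, the characteristic starting at $\varepsilon_0$ has lifetime $1/p$. When $p<1$, the Hamilton--Jacobi formulas (\cite{HZ}; see \cite[Sections 4.1 and 4.2]{HHspec}) state that
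\begin{equation}
S_{x+c}(\lambda,\varepsilon)=S_x(\lambda,\varepsilon_0)-\varepsilon_0p^2,\qquad\frac{\partial S_{x+c}}{\partial\varepsilon}(\lambda,\varepsilon)=\frac p{1-p},\label{HJ}
\end{equation}
where $\varepsilon=\varepsilon_0(1-p)^2$. Write $G^\varepsilon=\partial S_{x+c}(\cdot,\varepsilon)/\partial\lambda$.

The next lemma lets us apply Theorem \ref{main.thm}. Its formula for $U$ is a restatement of the one in \cite{Zhong}. The Lipschitz bound extends to the whole plane the Cauchy--Schwarz argument of \cite[Lemma 4.14]{HHspec}, which is credited there to Zhong.

\begin{lemma}\label{free.lem}
The log potential of $\mathrm{Br}_{x+c}$ is
\begin{equation}
U(\lambda)=\sup_{\varepsilon_0>0}\,(S_x(\lambda,\varepsilon_0)-\varepsilon_0).\label{sup}
\end{equation}
Its Cauchy transform satisfies (\ref{lip}), and $G^\varepsilon\to G$ locally uniformly as $\varepsilon\to0^+$.
\end{lemma}

\begin{proof}
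Let $\varepsilon_*=\inf\{\varepsilon_0>0:p<1\}$. The map $\varepsilon_0\mapsto\varepsilon$ is an increasing diffeomorphism of $(\varepsilon_*,\infty)$ onto $(0,\infty)$. As $\varepsilon\to0$, both $\varepsilon_0$ and $\varepsilon_0p^2$ tend to $\varepsilon_*$. Since the concave function in (\ref{sup}) has derivative $p-1$, formula (\ref{sup}) follows from (\ref{HJ}).

Fix $\varepsilon>0$ and put $w=\sqrt{\varepsilon_0}$, a smooth function of $\lambda$. Then $wp=w-\sqrt\varepsilon$. The first expression in (\ref{HJ}) equals $S_x(\lambda,w^2)-(w-\sqrt\varepsilon)^2$, whose derivative in $w$ vanishes. Hence $G^\varepsilon(\lambda)=(\partial S_x/\partial\lambda)(\lambda,w^2)$. With $y=\lambda-x$, define
\begin{equation}
H=\begin{pmatrix}y&-w\\w&y^*\end{pmatrix},\qquad M=(\mathrm{id}\otimes\tr)[H^{-1}]=\begin{pmatrix}\partial_\lambda S_x&wp\\-wp&\overline{\partial_\lambda S_x}\end{pmatrix}.\label{HM}
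\end{equation}
Both $H^*H$ and $HH^*$ are diagonal, with entries $y^*y+w^2$ and $yy^*+w^2$ in some order. Thus, for any $w>0$ and any scalar $2\times2$ matrix $A$,
\begin{equation}
\|H^{-1}A\|_2^2=p\,\|A\|_2^2,\label{ward}
\end{equation}
where the norms are taken with respect to $\Tr\otimes\tr$.

Compare two points $\lambda$ and $\lambda'$. The difference $H-H'$ is a scalar matrix. By the resolvent identity and the Cauchy--Schwarz inequality,
\[
|\Tr[(M-M')A]|\leq\|H^{-1}(H-H')\|_2\,\|H'^{-1}A\|_2.
\]
Hence $\|M-M'\|_2^2\leq pp'\|H-H'\|_2^2$. Since $wp-w'p'=w-w'$, this says
\[
|G^\varepsilon(\lambda)-G^\varepsilon(\lambda')|^2+|w-w'|^2\leq pp'\big(|\lambda-\lambda'|^2+|w-w'|^2\big).
\]
The lifetime inequalities $p,p'<1$ now give
\begin{equation}
|G^\varepsilon(\lambda)-G^\varepsilon(\lambda')|\leq\sqrt{pp'}\,|\lambda-\lambda'|.\label{strict}
\end{equation}
Also $|G^\varepsilon|\leq1$, by (\ref{ward}) with $A=I$. The remaining claims follow from the Arzel\`a--Ascoli theorem.
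\end{proof}

We next determine which characteristics lie in the spectrum. We use the criterion of Hall and Ho \cite[Theorem 2.6]{HHspec}: a point $\lambda$ is outside $\sigma(a)$ if and only if $\varepsilon\mapsto\partial_\varepsilon S_a(\lambda,\varepsilon)$ continues analytically across $\varepsilon=0$. Under an additional hypothesis on $x$, one implication below is \cite[Proposition 4.13]{HHspec}. We run the argument given there in both directions.

\begin{proposition}\label{spec.prop}
For every $x$ and $|\gamma|\leq1$, we have $\lambda\in\sigma(x+c)$ if and only if $\Phi_\gamma(\lambda)\in\sigma(x+g_\gamma)$.
\end{proposition}

\begin{proof}
Put $\Phi^\varepsilon(\lambda)=\lambda+\gamma G^\varepsilon(\lambda)$. The subordination relations of \cite[Section 3]{Zhong} state that, for $\varepsilon>0$,
\begin{equation}
\partial_\varepsilon S_{x+g_\gamma}(\Phi^\varepsilon(\lambda),\varepsilon)=\partial_\varepsilon S_{x+c}(\lambda,\varepsilon),\qquad\partial_zS_{x+g_\gamma}(\Phi^\varepsilon(\lambda),\varepsilon)=G^\varepsilon(\lambda),\label{momenta}
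\end{equation}
where the partial derivatives are taken before evaluation. Off the spectrum of $a$, the function $S_a$ is jointly real analytic near $\varepsilon=0$, and $\partial_zS_a(z,0)$ is holomorphic.

Suppose $\lambda\notin\sigma(x+c)$. Then $\partial_\varepsilon S_{x+c}$ is bounded near $(\lambda,0)$, so by (\ref{HJ}), $p$ stays away from 1 there. By (\ref{strict}), $|G'(\lambda)|<1$, so $\Phi_\gamma'(\lambda)\neq0$. The equation $\Phi^\varepsilon(\lambda(\varepsilon))=\Phi_\gamma(\lambda)$ therefore has an analytic solution with $\lambda(0)=\lambda$. The first identity in (\ref{momenta}) continues $\partial_\varepsilon S_{x+g_\gamma}(\Phi_\gamma(\lambda),\cdot)$ across 0. Thus $\Phi_\gamma(\lambda)\notin\sigma(x+g_\gamma)$.

Conversely, suppose $z=\Phi_\gamma(\lambda)\notin\sigma(x+g_\gamma)$. The function
\[
\Psi(z',\varepsilon)=z'-\gamma\,\partial_zS_{x+g_\gamma}(z',\varepsilon)
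\]
is analytic near $(z,0)$, and $\Psi(\Phi^\varepsilon(\lambda'),\varepsilon)=\lambda'$ for $\varepsilon>0$. Letting $\varepsilon\to0$, we see that the holomorphic function $\Psi(\cdot,0)$ has the Lipschitz right inverse $\Phi_\gamma$ near $\lambda$. Its derivative at $z$ is therefore nonzero. By the implicit function theorem, $\Phi^\varepsilon(\lambda)$ continues analytically across $\varepsilon=0$. By (\ref{momenta}), so does $\partial_\varepsilon S_{x+c}(\lambda,\varepsilon)$. Thus $\lambda\notin\sigma(x+c)$.
\end{proof}

\subsection{Pointwise estimates}

We return to the polynomials (\ref{model}). The next lemma uses a duality formula of a standard type; compare \cite{BH}. The fact that the second moment does not depend on $\gamma_0$ is due to Hall and Ho \cite{HHheat}.

\begin{lemma}\label{moment.lem}
For all $X$, $\lambda$, and $|\gamma_0|\leq1$, with $y=\lambda-X$,
\begin{equation}
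\E|q_0(\lambda)|^2=N\int_0^\infty\det(y^*y+\varepsilon)e^{-N\varepsilon}\,d\varepsilon.\label{second}
\end{equation}
Moreover, with an absolute constant $C$,
\[
e^{NU^N(\lambda)}\leq\E|q_0(\lambda)|^2\leq CNe^{NU^N(\lambda)},\qquad\E|q_0(\lambda)|^4\leq CN^6e^{2NU^N(\lambda)}.
\]
\end{lemma}

\begin{proof}
Let $n\in\{1,2\}$, and let $\mathbf y$ be block diagonal with $n$ blocks $y$ followed by $n$ blocks $y^*$. For $1\leq a,b\leq2n$, let $\kappa_{ab}$ equal $\gamma_0$ if $a,b\leq n$, equal $\bar\gamma_0$ if $a,b>n$, and equal 1 otherwise. On polynomials in the entries of a $2nN\times2nN$ matrix, define
\[
D_{ab}=\sum_{i,j}\partial_{ai,aj}\,\partial_{bj,bi},\qquad E_{ab}=\sum_i\partial_{ai,bi}.
\]
The determinant is alternating in its columns, so $D_{ab}\det=-E_{ab}E_{ba}\det$. Now $\E[Z_{ij}Z_{kl}]=\gamma_0\delta_{il}\delta_{jk}/N$ and $\E[Z_{ij}(Z^*)_{kl}]=\delta_{il}\delta_{jk}/N$. Since all the operators commute, Wick's formula gives
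\begin{align*}
\E|q_0(\lambda)|^{2n}&=\exp\Big\{\frac1{2N}\sum_a\kappa_{aa}E_{aa}^2+\frac1{2N}\sum_{a,b}\kappa_{ab}D_{ab}\Big\}\det(\mathbf y)\\
&=\exp\Big\{-\frac1N\sum_{a<b}\kappa_{ab}E_{ab}E_{ba}\Big\}\det(\mathbf y)=\E\det(\mathbf y+Q(\zeta)\otimes I).
\end{align*}
Here the $\zeta_{ab}$, $a<b$, are independent centered circular complex Gaussians of variance $1/N$. The matrix $Q(\zeta)$ has zero diagonal, with $Q_{ab}=\zeta_{ab}$ and $Q_{ba}=-\kappa_{ab}\bar\zeta_{ab}$. The case $n=1$ is (\ref{second}).

We claim that
\begin{equation}
|\det(\mathbf y+Q(\zeta)\otimes I)|\leq\det(y^*y+|\zeta|^2/n)^n.\label{detbound}
\end{equation}
Let $w^2=|\zeta|^2/n>0$, and let $\zeta^0$ have entries $\zeta^0_{a,n+a}=-w$ and all other entries zero. Then $\mathbf H=\mathbf y+Q(\zeta^0)\otimes I$ is a direct sum of $n$ copies of the matrix $H$ in (\ref{HM}), and $\det\mathbf H$ is the right-hand side of (\ref{detbound}). We apply Carleman's inequality
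\[
\log|\det(I+A)|\leq\Re\Tr A+\tfrac12\Tr A^*A
\]
to $A=\mathbf H^{-1}(Q(\zeta-\zeta^0)\otimes I)$. By (\ref{HM}), (\ref{ward}), and $|\kappa_{ab}|\leq1$, the right-hand side is at most
\[
Np\big(2\Re\langle\zeta^0,\zeta-\zeta^0\rangle+|\zeta-\zeta^0|^2\big)=Np\big(|\zeta|^2-|\zeta^0|^2\big)=0.
\]
This proves (\ref{detbound}).

Put $V(\varepsilon)=S_X(\lambda,\varepsilon)-\varepsilon$, so that $\sup V=U^N(\lambda)$ by (\ref{sup}). Since $V'\geq-1$, formula (\ref{second}) gives the lower bound. With $d=n(2n-1)$, integrating (\ref{detbound}) in polar coordinates gives
\[
\E|q_0(\lambda)|^{2n}\leq CN^d\int_0^\infty e^{nNV(\varepsilon)}\varepsilon^{d-1}d\varepsilon.
\]
Since $V'\leq-1/2$ on $[2,\infty)$, the upper bounds follow.
\end{proof}

From now on, ``with high probability'' means with probability at least $1-N^{-D}$ for large $N$, where $D$ is arbitrary but fixed. Constants may depend on $D$ and $\gamma_0$, but not on $X$ or on the point of evaluation.

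\begin{lemma}\label{interior.lem}
If $|\gamma_0|<1$, then for each $z$, we have $|q_{\gamma_0}(z)|^2\geq N^{-C}\E|q_{\gamma_0}(z)|^2$ with high probability.
\end{lemma}

\begin{proof}
Rescaling (\ref{second}), we have
\[
\mathcal M_s(y):=\E|\det(y-B_s)|^2=\frac Ns\int_0^\infty\det(y^*y+\varepsilon)e^{-N\varepsilon/s}d\varepsilon.
\]
Let $\langle\cdot\rangle$ denote the average over $\varepsilon$ with weight proportional to this integrand, and let $p=\tr[(y^*y+\varepsilon)^{-1}]$. Integration by parts gives an averaged lifetime inequality, $\langle p\rangle\leq1/s$. The Euclidean gradient of $\log\det(y^*y+\varepsilon)$ is $2y(y^*y+\varepsilon)^{-1}$, whose squared norm is at most $4Np$. Hence
\begin{equation}
|\nabla\log\mathcal M_s|^2\leq4N/s.\label{grad}
\end{equation}

Let $s_0=1-|\gamma_0|$. Put $y_s=z-X-\sqrt{\gamma_0}\,Y-B_{s_0-s}$ and $M_s=\mathcal M_s(y_s)$. As $s$ decreases from $s_0$, the process $M_s$ is a positive martingale with mean $\E|q_{\gamma_0}(z)|^2$.

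By (\ref{grad}), $\log M_{s_0}$ is a $2/\sqrt{s_0}$-Lipschitz function of the standard Gaussians that make up $Y$. Gaussian concentration gives $\E M_{s_0}\cdot\E M_{s_0}^{-1}\leq e^{4/s_0}$. Also by (\ref{grad}), the quadratic variation of $\log M_s$ grows at rate at most $2/s$. By It\^o's formula, $s^2/M_s$ is then a positive local supermartingale. Therefore
\begin{equation}
\E M_s^{-1}\leq Cs^{-2}\big/\E|q_{\gamma_0}(z)|^2.\label{negative}
\end{equation}

It remains to compare $M_s$ with $|q_{\gamma_0}(z)|^2=|\det y_0|^2$. The least singular value of $y_0$ is at least $N^{-1/2}$ times the least distance from a row to the span of the other rows. By the Gaussian density bound, it is below $\rho$ with probability at most $N^3\rho^2/s_0$.

Take $\rho=N^{-D-2}$ and $s=\rho^2N^{-4}$. With high probability, all singular values of $y_0$ exceed $\rho$ and $\|y_s-y_0\|\leq\rho/(2N)$. In that case,
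\[
\det(y_s^*y_s+\varepsilon)\leq|\det y_0|^2\exp(1+4N\varepsilon/\rho^2),
\]
so $M_s\leq C|\det y_0|^2$. Markov's inequality and (\ref{negative}) complete the proof.
\end{proof}

When $|\gamma_0|=1$, there is no Ginibre component, and we use the fourth moment instead. The tool is Kane's strong anticoncentration inequality \cite[Lemma 9]{Kane}. It states that for a nonzero real polynomial $h$ of degree at most $N$, and independent standard Gaussian vectors $\xi$ and $\xi'$,
\begin{equation}
\mathbb P\big(|h(\xi)|\leq b\,|\xi'\cdot\nabla h(\xi)|\big)\leq CN^2b,\quad b>0.\label{kane}
\end{equation}

\begin{lemma}\label{boundary.lem}
Let $f$ be a complex polynomial of degree at most $N$ in a standard Gaussian vector $\xi$ of any dimension. If $\E|f|^2=1$ and $\E|f|^4\leq N^7$, then $|f|\geq\exp(-C\sqrt N\log^{3/2}N)$ with high probability.
\end{lemma}

\begin{proof}
We use Hilbert--Schmidt norms for tensors. First, a vector-valued polynomial $h$ of degree at most $N$ satisfies
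\begin{equation}
\mathbb P(\|\nabla h\|>B\|h\|)\leq CN^2/B.\label{vector}
\end{equation}
To see this, regard $h$ as real and apply (\ref{kane}) to $\langle h,\omega\rangle$, where $\omega$ is another independent standard Gaussian vector. Given $\xi$, the bilinear form $\langle\xi'\cdot\nabla h,\omega\rangle$ has second moment $\|\nabla h\|^2$ and fourth moment at most $9\|\nabla h\|^4$. By the Paley--Zygmund inequality, its modulus is at least $\|\nabla h\|/2$ with probability at least $1/16$. Meanwhile, $|\langle h,\omega\rangle|\leq6\|h\|$ outside probability $1/36$. Thus (\ref{vector}) follows from (\ref{kane}) with $b=12/B$.

Put $L=(D+8)\log N$, $\rho=3\sqrt L$, and $B=N^{D+4}$. With high probability, the following three statements hold.
\begin{enumerate}
\item We have $\|\nabla^kf(\xi)\|\leq B^k|f(\xi)|$ for all $k$. This follows from (\ref{vector}) applied to $f,\nabla f,\dots,\nabla^{N-1}f$.
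\item We have $\|\nabla^kf(\xi)\|\leq e^L(2N)^{k/2}$ for all $k$. This follows from Markov's inequality, since the Hermite expansion gives $\E\|\nabla^kf\|^2\leq N^k$.
\item The point $\xi$ is within $\rho$ of the set $\{|f|\geq1/2\}$. This follows from Gaussian concentration, since that set has measure at least $e^{-L}$ by the Paley--Zygmund inequality.
\end{enumerate}
By (3) and Taylor's formula,
\[
\frac12\leq\sum_k\frac{\rho^k}{k!}\|\nabla^kf(\xi)\|.
\]
Let $k_0=\lceil40\sqrt{NL}\rceil$. By (2), the terms with $k>k_0$ sum to at most $e^L\sum_{k>k_0}e^{-k}\leq1/4$. By (1), the other terms sum to at most $e^\rho B^{k_0}|f(\xi)|$. The claim follows.
\end{proof}

\subsection{Trajectories and the spectrum}

\begin{proof}[Proof of Theorem \ref{matrix.thm}]
By Lemma \ref{free.lem}, $G^N$ satisfies (\ref{lip}). By Theorem \ref{main.thm}, it is enough to show that, with high probability, $q_0$ has potential $U^N$ at scale
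\[
r=C\sqrt{\log N/N}\quad\text{if }|\gamma_0|<1,\qquad r=N^{-1/4}\log N\quad\text{if }|\gamma_0|=1.
\]
Define $F_\gamma$ using $U^N$.

We begin with the upper bound. With high probability, $\|Z\|\leq N$, and then the zeros of $q_0$ are $O(N)$ by Theorem \ref{speed.thm}. The support of $\mathrm{Br}_{X+c}$ also has radius $O(N)$. Hence $1/2\leq F_0(\lambda)\leq2$ for $|\lambda|\geq N^3$.

For other $\lambda$, apply the sub-mean inequality to $|q_0(\lambda+\omega)e^{-NG^N(\lambda)\omega}|^2$. With (\ref{taylor}), it gives
\[
F_0(\lambda)^2\leq CN\int_{|\omega|\leq N^{-1/2}}F_0(\lambda+\omega)^2d^2\omega\leq CN\int_{|z|\leq2N^3}F_0(z)^2d^2z.
\]
By Lemma \ref{moment.lem} and Markov's inequality, with high probability,
\begin{equation}
\sup_\C F_0\leq N^C.\label{upper}
\end{equation}

For the lower bound, we take a union bound over a grid of mesh $1/N$ in $\{|\lambda|\leq2N^3\}$. It thus suffices to treat one point $\lambda$. If $|\gamma_0|=1$, Lemmas \ref{moment.lem} and \ref{boundary.lem} give $F_0(\lambda)\geq\exp(-C\sqrt N\log^{3/2}N)$ with high probability, as required.

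Suppose $|\gamma_0|<1$, and put $\bar F_\gamma=(\E F_\gamma^2)^{1/2}$. By Minkowski's inequality, these deterministic functions also satisfy (\ref{forward}) and (\ref{backward}). Lemma \ref{moment.lem} gives $1\leq\bar F_0\leq C\sqrt N$, and then (\ref{forward}) gives $\bar F_{\gamma_0}\leq C\sqrt N$. The range $|\xi|>C\sqrt{\log N}$ therefore contributes at most $1/2$ to (\ref{backward}). So there is a deterministic point $z'$, within $C\sqrt{\log N/N}$ of $\Phi^N_{\gamma_0}(\lambda)$, at which $\bar F_{\gamma_0}\geq1/3$.

By Lemma \ref{interior.lem}, $F_{\gamma_0}(z')\geq N^{-C}$ with high probability. We apply (\ref{forward}) at $z'$ and use (\ref{upper}) to discard the range $|\xi|>C\sqrt{\log N}$, with a larger $C$. Since $(\Phi^N_{\gamma_0})^{-1}$ is Lipschitz, we find a point within $C\sqrt{\log N/N}$ of $\lambda$ at which $F_0\geq N^{-C}$. This is the required lower bound.
\end{proof}

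\begin{proof}[Proof of Corollary \ref{limit.cor}]
For $0<b<1$, restricting the supremum in (\ref{sup}) to $[b,1]$ changes it by at most $b$. On that interval, $S_{X^N}(\lambda,\cdot)\to S_x(\lambda,\cdot)$ uniformly, by convergence of moments. Hence $U^N\to U$ pointwise.

The functions $G^N$ are uniformly bounded and uniformly Lipschitz. Thus $U^N\to U$ and $G^N\to G$ locally uniformly, and the Brown measures converge weakly. These measures are therefore tight, and their densities are at most $1/\pi$, so $G^N$ is small near infinity uniformly in $N$. Hence $G^N\to G$ uniformly on $\C$. The corollary follows from Theorem \ref{matrix.thm}, the Borel--Cantelli lemma, and the comment after Theorem \ref{main.thm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outlier.thm}]
By Male's theorem \cite{Male}, independent GUE matrices and strongly convergent deterministic matrices almost surely converge strongly as a family. Thus $X^N+Z$ converges strongly to $x+g_{\gamma_0}$. In particular, its eigenvalues are bounded, and all their limit points lie in $\sigma(x+g_{\gamma_0})$.

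Apply Corollary \ref{limit.cor} on a segment containing $\gamma_0$ and $\gamma$. Since $G$ is bounded, the points $\lambda_j$ and $z_j(\gamma)$ are bounded. Any limit point of zeros of $q_\gamma$ therefore has the form $\Phi_\gamma(\lambda)$, where $\Phi_{\gamma_0}(\lambda)$ is a limit point of eigenvalues. Proposition \ref{spec.prop} gives first $\lambda\in\sigma(x+c)$ and then $\Phi_\gamma(\lambda)\in\sigma(x+g_\gamma)$. This proves the first assertion.

For the second, let $z\in\sigma(x+g_\gamma)$. The map $\Phi_\gamma$ is a bounded continuous perturbation of the identity, so it is onto. By Proposition \ref{spec.prop} and the hypothesis, $z=\Phi_\gamma(\lambda)$ for some $\lambda\in\operatorname{supp}\mathrm{Br}_{x+c}$.

Suppose a disk about $\lambda$ contained no zero of $q_0$ along a subsequence. The functions $\frac1N\log|q_0|^2$ would be harmonic there. By the proof of Theorem \ref{matrix.thm}, they are at most $U+o(1)$ on the disk, and at least $U-o(1)$ on an $o(1)$-dense subset. By Harnack's principle, $U$ would be harmonic on the disk, which is impossible.

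Hence some zeros of $q_0$ converge to $\lambda$. By Corollary \ref{limit.cor} on a segment containing $0$ and $\gamma$, the corresponding zeros of $q_\gamma$ converge to $z$.
\end{proof}

\end{document}
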